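# Classification of Periodic Chains with Action-Angle Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent machine learning scheme searches for integrable systems by fitting a nearest-neighbor potential and a canonical transformation to a given Hamiltonian $K(I)$ of the action variables. We solve the underlying inverse problem exactly. For every ring of $N\ge4$ particles and every analytic potential with positive curvature at equilibrium, action-angle variables that are regular at the equilibrium exist only for the Toda and harmonic potentials. No form of the conserved quantities, closeness to a known model, or condition on the anharmonic terms is assumed. The bound $N\ge4$ is sharp. The realizable functions $K(I)$ therefore form a two-parameter family, and two Taylor coefficients of $K$ give the potential in closed form.

---

Few integrable many-body systems are known, and it is hard to tell whether a family of models hides more. Ishikawa, Suwa, and Todo [1] proposed a search that starts from a Hamiltonian $K(I)$ of the action variables. Their networks fit the pair potential of a periodic chain together with a canonical transformation. For five particles they recovered the Toda lattice, with errors of about 3% in the energy and of order 10% in the actions. They left open which other functions $K(I)$ can be realized.

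Earlier uniqueness results for the Toda potential prescribe the form of the integrals [2] or work in a continuum limit [3]. At fixed $N$, the normal form is understood through fourth order [4,5]. That order gives one obstruction for even rings and none for odd rings. Kaloshin, Koval, and Tsodikovich [6] recently posed the uniqueness question as a Birkhoff conjecture for the Fermi-Pasta-Ulam model. For three particles, they showed that certain classes of analytic deformations of the Toda potential destroy integrability.

In this Letter, we settle the question for all $N\ge4$, with integrability understood as in the construction of Ref. [1]. We follow the principle of Poincaré and of Zakharov and Schulman [7] that integrability forces resonant amplitudes to vanish. The difficulty is that a short ring has very few resonances [8]. We overcome it with a factorization of the six-wave amplitude, an identity for eight-wave amplitudes, and resonances that hold only modulo a prime.

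Consider
$$H=\sum_{j=1}^N\Big[\frac{p_j^2}{2}+v(r_j)\Big],\qquad r_j=q_{j+1}-q_j,\qquad q_{N+1}=q_1,$$
with the center of mass removed. *Birkhoff coordinates* are canonical coordinates $(\xi_k,\zeta_k)_{k=1}^{N-1}$, centered at the equilibrium, in which $H$ depends only on the actions $(\xi_k^2+\zeta_k^2)/2$. These are the auxiliary variables sought in Ref. [1]. We need them only as formal power series.

**Theorem.** *Let $N\ge4$, and let $v$ be smooth with $\kappa=v''(0)>0$. The chain has formal Birkhoff coordinates if and only if, up to an affine function, $v$ has the Taylor series of*
$$\frac{\kappa}{\alpha^2}\left(e^{\alpha r}-1-\alpha r\right)\tag{1}$$
*for some real $\alpha$, where $\alpha=0$ means $\kappa r^2/2$. If $v$ is analytic on an interval, it then equals (1) there, up to an affine function.*

Sufficiency is due to Henrici and Kappeler [9]. They constructed global analytic Birkhoff coordinates for the Toda lattice, whose linear parts are the traveling waves. After rescaling, their Hamiltonian reads
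$$K_{\kappa,\alpha}(I)=2\sqrt\kappa\sum_kI_k\sin\frac{\pi k}N+\frac{\alpha^2}{4N}\sum_kI_k^2+O(I^3).\tag{2}$$
For $\alpha\neq0$ the frequency map is nondegenerate, so the actions are unique up to relabeling. For $\alpha=0$ the frequencies are constant. Thus, up to a constant and relabeling, an analytic chain realizes $K$ exactly when $K=K_{\kappa,\alpha}$. Its potential is (1), with
$$\sqrt\kappa=\frac{\partial_1K(0)}{2\sin(\pi/N)},\qquad \alpha^2=2N\,\partial_1^2K(0).$$

The theorem fails for $N=3$. There $\sum r_j^4=\frac12(\sum r_j^2)^2$, so $v=r^2+r^4$ gives a planar central force, whose normal form depends only on the actions.

We now set up the proof. Write $v_m=v^{(m)}(0)$ and normalize $v_1=0$, $v_2=1$. By rescaling $r$, we may take $v_3\in\{0,1\}$.

A *wave* is an angle $x\in(\pi/N)\mathbb Z$ modulo $2\pi$ with $\sin x\ne0$. It stands for the linear solution $z_xe^{2i(xj+t\sin x)}$. Its conjugate is $-x$, its time reverse is $x'=x+\pi$, and its action is $I_x\propto z_xz_{-x}$. We also write $I_k$ for $I_{\pi k/N}$. For a multiset $B$ of waves, let
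$$X_B=\sum_{x\in B}x,\qquad \Omega_B=\sum_{x\in B}\sin x,\qquad G_B=G(X_B,\Omega_B)=\frac{\sin^2X_B}{\Omega_B^2-\sin^2X_B}.$$
We set $G_B=0$ when $\sin X_B=0$, which expresses $\sum r_j=0$.

Expand $r=\sum r_Bz^B/B!$ with $r_{\{x\}}=1$, where $B!$ is the product of the factorials of the multiplicities. Let $X$ and $\Omega$ multiply $z^B$ by $X_B$ and $\Omega_B$. The equation of motion $\Omega^2r=\sin^2X\,v'(r)$ gives
$$r_B=G_Bn_B,\qquad n_B=\sum v_{\ell+1}\,r_{B_1}\cdots r_{B_\ell}.\tag{3}$$
The sum runs over partitions of $B$ into $\ell\ge2$ blocks. Equal waves are treated as distinguishable in all such sums.

A *resonance* is a multiset $R$ with $\sin X_R=\Omega_R=0$. It is *trivial* if $z^R$ is a product of actions. The usual normalization, which respects all symmetries of the chain, turns $H$ into
$$Z=H_2+N\sum_R\mathcal A(R)\,z^R/R!.$$
Suppose that no proper part of $R$ meets a zero denominator in (3). Inserting the flow of $Z$ into the equation of motion then gives $\mathcal A(R)=n_{R\setminus x}$. This is a sum over trees with leaves $R$, vertex weights $v_m$, and internal edge weights $G$.

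Write $\langle a_1,\dots,a_M\rangle=\{a_1,a_1',\dots,a_M,a_M'\}$. The first key formula is
$$\mathcal A\langle a,a,-2a\rangle=v_6-7v_3v_5+13v_3^2v_4-7v_3^4+\sigma\,(v_4-v_3^2)(v_4-2v_3^2),\qquad \sigma=-\frac{4\sin^23a}{\sin2a\sin4a}.\tag{4}$$
On rings of prime length it leaves two branches, $v_4=v_3^2$ and $v_4=2v_3^2$.

The Supplemental Material gives the full proof. Sections I and II reduce the problem to $N=4,6,8,9$ and primes, and derive (4). For $v_3=1$, Sec. III excludes the second branch, and Secs. IV and V show that every $v_m$ equals $1$. For $v_3=0$, Sec. VI shows that all anharmonic terms vanish. Section VII treats the additional possibilities for $N=4$.

In conclusion, for $N\ge 4$ the analytic chains searched in Ref. [1] contain no exact solution with positive curvature other than the Toda and harmonic lattices. This includes the five-particle ring used there. A search for new systems of this kind must use a wider ansatz, such as unequal bonds or interactions of longer range.

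We finally note the limits of the result. It does not exclude Liouville integrable chains whose action variables are singular at the equilibrium, and it does not classify $N=3$. For a merely smooth potential it determines only the Taylor series. If, however, a smooth chain has Birkhoff coordinates at every mean spacing in an interval, the theorem gives $(\log v'')''=0$ throughout, so $v$ has the form (1) on that interval.

---

# Supplemental Material

## I. Normal Form and First Integrals

Assume that formal Birkhoff coordinates exist.

**Lemma 1.** *If $N\nmid4k$, there is a shift-invariant formal integral with quadratic part $I_k$.*

*Proof.* Two Birkhoff actions $J_1,J_2$ have the frequency of the modes $k$ and $N-k$. Their quadratic parts define a unitary basis of this mode space, that is, an axis in $\mathfrak{su}(2)$.

Suppose a symmetry $g$ of the chain moves the axis. Then the integral $J_1\circ g$ has a nonzero Fourier component $e^{i(\theta_1-\theta_2)}$, which forces $\partial_1K\equiv\partial_2K$. In that case $K$ is invariant under $U(2)$, and we may choose the basis freely.

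Otherwise the axis is invariant. The shift rotates $\mathfrak{su}(2)$ by $4\pi k/N$ about $I_k-I_{N-k}$, so for $N\nmid4k$ this is the only invariant axis. Averaging over shifts finishes the proof. ∎

These integrals restrict to the configurations whose period is a given divisor of $N$. For $N\ge5$ we use nothing else, so it suffices to treat $N=6,8,9$ and primes $N\ge5$. Sections II and V also cover $N=4$ when the axis is that of the traveling waves.

Let $Z_\nu$ be the Fourier component of $Z$ with angle dependence $e^{i\nu\cdot\theta}$.

**Lemma 2.** *Let $F$ be the integral of Lemma 1 in normal form coordinates. If $Z$ depends only on actions below degree $n$, then for $\nu\neq0$*
$$\nu_kZ_\nu=(\nu\cdot\nabla Z_0)F_\nu\quad\text{through degree }n+1.\tag{5}$$

*Proof.* The bracket with $Z$ preserves the eigenspaces of $\{H_2,\cdot\}$. Looking at lowest-degree terms shows that it is injective on those with nonzero eigenvalue. Hence $F$ commutes with $H_2$. There are no cubic resonances, since (6) below is finite, so $F$ has no cubic term. Equation (5) is now the $\nu$ component of $\{Z,F\}=0$. ∎

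Let $n_0$ be the least degree of a nontrivial resonance. Since $F_\nu$ starts in degree at least $n_0$, all amplitudes of degrees $n_0$ and $n_0+1$ with $\nu_k\ne0$ vanish. The cases are as follows.

- For even $N$, $n_0=4$.
- For prime $N$, the distinct positive frequencies are rationally independent. Resonances consist of pairs $\{x,-x\}$ and $\{x,x'\}$, and $n_0=6$.
- For $N=9$, the only further relation is $\sin\frac\pi9+\sin\frac{2\pi}9=\sin\frac{4\pi}9$, and $n_0=5$.

For prime $N$, the nontrivial amplitudes of degree eight also vanish. By time reversal, $\nu\cdot\nabla Z_0$ is zero on the set $\Sigma=\{I_x=I_{x'}\text{ for all }x\}$, so (5) makes $Z_\nu$ vanish there in degree eight. That part of $Z_\nu$ is a monomial times either a constant or a linear form symmetric under $I_x\leftrightarrow I_{x'}$. It is therefore zero.

For $R=R_0\cup\{x,-x\}$, some trees have zero denominators, and we use the following rule.

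**Lemma 3.** *Let $N$ be prime and $R_0$ a nontrivial six-wave resonance. The tree sum for $R$, with zero-denominator trees omitted, is canceled by frequency-shift terms. Up to combinatorial factors, these terms are $\Omega_B\,\delta\Omega_B\,r_Br_{R_0\setminus B}/\sin^2X_B$, where $B\subset R_0$, $2\le|B|\le4$, and $\delta\Omega$ comes from the quartic part of $Z$.*

*Proof.* Since $Z$ depends only on actions through degree eight, $r$ solves the equation of motion through degree seven with action-dependent frequencies $\tilde\Omega$. On $\Sigma$ these frequencies obey the same resonance relations as $\Omega$. There $r$ is a critical point of the resonant part of
$$v(r)-\tfrac12\,r\,(\tilde\Omega^2/\sin^2X)\,r.$$
The critical value is thus independent of the angles. By stationarity, we may truncate $r$ at degree four when computing this value in degree eight. The cubic terms of $r$ with zero denominator have the form $z_yI_x$, and a rescaling of the amplitudes removes them. Expansion gives the stated sum. The coefficients for $x$ and $x'$ agree by time reversal, so each vanishes. ∎

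## II. Lowest Resonances

For $y\ne-x$, elementary trigonometry gives
$$G_{\{x,y\}}=\tfrac12(\csc x\csc y+\cot x\cot y-1).\tag{6}$$
Let $P(R)$ be the sum of $G$ over all pairs in $R$. Let $Q(R)$ be its sum over the unordered splittings of $R$ into equal halves. For $|R|=n$, Eq. (6) yields
$$P=\tfrac14\Big(\sum\csc x\Big)^2+\tfrac14\Big(\sum\cot x\Big)^2-\tfrac12\sum\csc^2x-\tfrac{n(n-2)}4+\sum_{\{x,-x\}\subset R}\csc^2x.\tag{7}$$

For the Toda potential, with all $v_m=1$ for $m\geq 2$, Hirota's formula [10] solves (3) for arbitrary complex angles:
$$r=-4\sin^2X\,\log\tau,\qquad \tau=\sum_B\prod_{i\in B}\frac{-z_i}{4\sin^2x_i}\prod_{\substack{i,j\in B\\ i<j}}A(x_i,x_j),\qquad A(x,y)=\frac{\sin^2\frac{x-y}2}{\sin^2\frac{x+y}2}.\tag{8}$$
Its coefficients are finite when no conjugate pair is present. The Toda tree sums $n_B=r_B/G_B$ therefore vanish on such resonances.

*Even $N$.* Equation (6) gives $\mathcal A\langle\frac\pi N,\frac\pi2-\frac\pi N\rangle=v_4-v_3^2$. Hence $v_4=v_3^2$, as in Ref. [5].

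*Odd $N$.* Take $\langle a_1,a_2,a_3\rangle$ with $\sum a_i=0$ and no conjugate pair. Put $t_i=\cot a_i$, so that $\sum_{i<j}t_it_j=1$. Equation (7) gives $P=-7$. A triple containing all three indices has $G=0$. The triples $\{a_i,a_i',a_j\}$ and $\{a_i,a_i',a_j'\}$ have $G=(t_i-t_l)^2/(4t_it_l)$, where $l$ is the third index. For $(a,a,-2a)$ this gives $Q=\sigma$.

Among the trees of weight $v_3^2v_4$, those with two disjoint pairs sum to $12+\sum t_i^2$. Those with a pair inside a triple sum to $1-\sum t_i^2-3\sigma$. Thus
$$\mathcal A=v_6-7v_3v_5+\sigma v_4^2+(13-3\sigma)v_3^2v_4+cv_3^4.$$
Vanishing for Toda gives $c=2\sigma-7$, which proves (4). Since $\sigma$ has opposite signs at $a=\pi/N$ and $a=(N-1)\pi/2N$, we obtain
$$(v_4-v_3^2)(v_4-2v_3^2)=0,\qquad v_6=7v_3v_5-13v_3^2v_4+7v_3^4.\tag{9}$$

For $N=9$, use also the resonances $\frac\pi9\{1,7,13,3,12\}$ and $\frac\pi9\{8,7,13,4,13\}$. Their amplitudes are
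$$v_5-v_3^3+v_3(v_4-v_3^2)P,\tag{10}$$
with $P=-6$ and $P\approx-4.87$, respectively. Together with (9), this gives $v_4=v_3^2$ and $v_5=v_3^3$.

## III. Exclusion of the Second Branch

Let $N\ge5$ be prime. Suppose $v_3=1$ and $v_4=2$, so that $v_6=7v_5-19$. With $b=-2a$, define
$$R_{\rm I}(a)=\langle a,a,b\rangle\cup\{a,-a\},\qquad R_{\rm II}(a)=\langle a,a,b\rangle\cup\{b,-b\},\qquad R_{\rm III}(a)=\langle a,a,a,-3a\rangle.$$
Each gives an equation
$$v_8+Pv_7+(\text{a polynomial of degree at most two in }v_5)=0.$$

*Choice of a prime.* Put $a_0=\pi/N$ and $\varepsilon=\sin^2a_0-\frac32$. All conjugates of the algebraic integer $-4\varepsilon=4+2\cos2a_0$ exceed $2$. It is therefore divisible by a prime ideal, lying over some rational prime $p$. Extend the corresponding valuation to $\mathbb C$, and write $\equiv$ for equality in the residue field.

The residue of $e^{2ia_0}$ is $-2\pm\sqrt3$. If $p=N$, this residue would be $1$, forcing $p\mid6$. So $p\neq N$, the residue has order $N$, and $N\mid p^2-1$. This excludes $p=2,3,5,7,17$. The norms of $4+2\cos2a_0$ for $N=5,7$ are $11,41$. Hence $p\ne29$, and $p=11$ exactly when $N=5$. Finally $p\neq73$, because $3$ is a square modulo $73$ and $N\nmid72$.

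*Denominators.* All nonzero sines of multiples of $a_0$ are units. So $G$ is integral for pairs, by (6). It is also integral for the retained triples $\{x,x',y\}$, whose denominator is $-\sin2x\sin(2x+2y)$. In particular, the shift terms of Lemma 3 have integral coefficients.

The remaining denominators $\Omega_B\pm\sin X_B$ can be read from
$$\frac{\sin ha}{\sin a}\equiv\begin{cases}1,\ \sqrt{-2},\ -3,\ -4\sqrt{-2},\ 11&(a=a_0),\\ 1,\ -4,\ 15,\ -56,\ 209&(a=2a_0),\end{cases}\qquad h=1,\dots,5.$$
The table lists the edges whose denominator vanishes at $\varepsilon=0$, and the primes in the norms of the other remaining denominators. Here $c=\pi-3a$.

| Resonance | $P\equiv$ | Singular edges | Other primes |
|---|---|---|---|
| $R_{\rm III}(2a_0)$ | $-256/15$ | none | $2,3,7,29$ |
| $R_{\rm III}(a_0)$ | $-44/3$ | $aaa$, $aac$, and their time reverses | $2,3$ |
| $R_{\rm I}(2a_0)$ | $-41/3$ | $aaab'$ | $2,3,5,29$ |
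| $R_{\rm II}(a_0)$ | $-40/3$ | none | $2,3,11,17,73$ |
| $R_{\rm I}(a_0)$ | $-35/3$ | $aaa$ | $2,3$ |

*Residue in the second row.* Put $f=r_{aaa}$, $g=3r_{aac}$, and $\Gamma=G(4a,2\sin a)$. The trees containing a singular edge sum to
$$(f+g)^2+2(1+r_{ac'}+\Gamma)fg+2fL_1+2gL_2,$$
where
$$f=-\frac3{8\varepsilon}+O(1),\qquad g=\frac3{8\varepsilon}+O(1),\qquad 1+r_{ac'}+\Gamma=-\frac{32}{81}\varepsilon+O(\varepsilon^2).$$
At $\varepsilon=0$, Eq. (3) gives
$$r_{aa}=r_{ac}=-\tfrac13,\qquad r_{ac'}=-\tfrac19,\qquad r_{aa'}=r_{cc'}=-1,\qquad \Gamma=-\tfrac89,$$
$$r_{aaa'}=\tfrac38,\qquad r_{aac'}=\tfrac{13}{216},\qquad r_{aa'c}=\tfrac5{72},\qquad r_{acc'}=-\tfrac{121}{216}.$$
Summing over the trees on the five remaining waves, we find at $\varepsilon=0$
$$L_1=v_6-\tfrac{10}3v_5+\tfrac56+3\Gamma\left(v_5-\tfrac{367}{72}\right),\qquad L_2=v_6-\tfrac{46}9v_5+\tfrac{82}9+\Gamma\left(v_5-\tfrac{47}8\right).$$
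Thus $L_1-L_2=5/54$, and the polar part is $(\frac19-\frac5{72})/\varepsilon=1/(24\varepsilon)$.

*Residue in the third row.* The singular edge has weight $1/(8\varepsilon)+O(1)$. At $\varepsilon=0$, its two sides are the amplitudes of $\{a,a,a,b',\pi-a\}$ and of its time reverse. For these, (6) gives $P=-4+\frac38-\frac{25}{24}=-\frac{14}3$. By (10), the polar part is $(v_5-\frac{17}3)^2/(8\varepsilon)$.

*Contradiction.* Eliminating $v_7$ and $v_8$ from the first three rows gives
$$\left(v_5-\tfrac{17}3\right)^2-\tfrac{17}{36}=\varepsilon\,\Pi(v_5),$$
where $\Pi$ has degree at most two and integral coefficients. Hence $v_5$ is integral, and
$$\left(v_5-\tfrac{17}3\right)^2\equiv\tfrac{17}{36},\qquad \varepsilon v_7\equiv-\tfrac5{288}\not\equiv0.\tag{11}$$

For $N\ge7$, the first and fourth rows are integral, and their values of $P$ differ by a unit with residue $56/15$. So $v_7$ is integral, contradicting (11).

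For $N=5$, all coefficients lie in $\mathbb Q(\sqrt5)$, whose residue field is $\mathbb F_{11}$. In the last row, $r_{aaa}$ multiplies an expression congruent to
$$v_6-\tfrac{17}3v_5+\text{const}=\tfrac43v_5+\text{const}.$$
Here the pairs among the other five waves contribute $-11/3$, and the edges made of $aaa$ and one more wave contribute $-2$. Subtract the first row and multiply by $\varepsilon$. With (11), this shows that the residue of $v_5$ lies in $\mathbb F_{11}$. But $17/36\equiv2$ is not a square in $\mathbb F_{11}$, which contradicts (11).

## IV. The Quintic Coefficient

Let $N\ge5$ be prime and $v_3=v_4=1$. Write $v=e^r-1-r+w$, where $w=O(r^5)$. By (9), $w_6=7w_5$.

Let $[f]_R$ be the coefficient of $z^R/R!$ in $f(r)$, with $r$ the Toda series. Fix $R_0=\langle a,a,b\rangle$, $b=-2a$. Linearizing (4) gives
$$[f]_{R_0}=f_6-7f_5+(13-\sigma)f_4+(2\sigma-9)f_3\qquad\text{for }f=O(r^3).\tag{12}$$
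In particular, $[w]_{R_0}=0$.

**Lemma 4.** *If $x$ has multiplicity $\mu\in\{1,2\}$ in $R_0$, then*
$$[w]_{R_0\cup\{x,-x\}}=[w''e^{-r}]_{R_0}+\mu\csc^2x\,[w']_{R_0}.$$

*Proof.* Label the waves of $R_0$ by $x_1,\dots,x_6$, and let $r$ be given by (8). Put
$$E_i=z_i\partial_{z_i},\qquad J=\{i:x_i=x\},\qquad z=\sum_{i\in J}z_i,\qquad E=\sum_{i\in J}E_i,\qquad s=\sin x.$$
The derivative of $r$ with respect to the amplitude of an additional wave $y$ is
$$\rho_y=\frac{\sin^2(X+y)}{\sin^2y}\,\frac{\tau^y}\tau,$$
where $\tau^y$ is $\tau$ with each $z_i$ multiplied by $A(y,x_i)$. It is annihilated by $L_y=(\Omega+\sin y)^2-\sin^2(X+y)\,e^r$.

*Step 1: the conjugate wave.* Set $y=-x+\epsilon$. Write $\tau=\tau_0+\hat z\tau_1$ with $\hat z=-z/4s^2$. Since $A(-x,\cdot)=1/A(x,\cdot)$,
$$\tau_1^y=\tau-\hat z\,\tau^{x+\epsilon}+\epsilon\sum_{j\notin J}\partial_x\log A(x,x_j)\,E_j\tau+O(\epsilon^2).$$
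It follows that
$$\rho_y=k\,z^2\rho_{x+\epsilon}+\frac z\epsilon\sum_{j\notin J}k_jE_jr+(\text{regular}),\tag{13}$$
with
$$k=-\frac1{4s^2\epsilon^2}+O(\epsilon^{-1}),\qquad k_j=\frac{\sin x_j}{2s^2(\cos x_j-\cos x)}.$$
We can therefore define
$$\bar\rho=\frac z{s^2}+\lim_{\epsilon\to0}\Big(\rho_y-kz^2\rho_{x+\epsilon}-\frac z\epsilon\sum_{j\notin J}k_jz_j\rho_{x_j+\epsilon}\Big).$$
The first term makes the coefficient of $z$ vanish, as $\sum r_j=0$ requires.

Apply $L_y$ and let $\epsilon\to0$. The three terms other than $\rho_y$ give, in order,
$$-z\Omega^2r/s^2,\qquad z\Omega Er/2s,\qquad z\Omega(\Omega-sE)r/s^2.$$
Hence
$$L_{-x}\bar\rho=-z\,\Omega Er/2s.\tag{14}$$
This is the equation for the coefficient of $z_{-x}$ in the Toda series. Indeed, by (2), only the waves $\pm x$ have their frequency shifted at this order, by $\pm zz_{-x}/4s$.

Through degree three, which is all we need, the solution is unique up to rescaling the amplitudes. Such a rescaling adds a multiple of $[w]_{R_0}=0$. Thus
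$$[w]_{R_0\cup\{x,-x\}}=[w''\rho_x\bar\rho+w'\,\partial_z\bar\rho]_{R_0}.\tag{15}$$

*Step 2: a product formula.* From now on we work modulo all $z_i^2$. We claim that
$$\rho_y\rho_{-y}=e^{-r}+\sum_{i<j}c_{ij}(y)\,E_ir\,E_jr\tag{16}$$
for some scalars $c_{ij}(y)$.

First take generic $x_i$. The left side is rational in $\cos y$. As $y\to i\infty$, the functions $\tau^{\pm y}$ become the two lattice shifts of $\tau$, and the product tends to $e^{-r}$. The poles of $\rho_y$ lie at $y=-x_i$, $0$, and $\pi$. They are simple, with residues that are linear combinations of the $E_jr$. This follows from (13) and from $A(0,\cdot)=A(\pi,\cdot)=1$. The residue at $-x_i$ carries a factor $z_i$, and $z_i\rho_{x_i}=E_ir$. Partial fractions now give (16). It extends to coinciding $x_i$ by continuity, because $c_{ij}$ is the coefficient of $z_iz_j$ in $\rho_y\rho_{-y}-e^{-r}$.

*Step 3: a second-order operator.* Let $T_{ij}$ take the part of a series divisible by $z_iz_j$ and evaluate it at $(x_i-\epsilon,x_j+\epsilon)$. Let $\mathcal D$ be the constant term in $\epsilon$ of
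$$\sum_{i<j}c_{ij}(y)E_iE_j-2k\sum_{\substack{i,j\in J\\ i<j}}T_{ij}-\frac1\epsilon\sum_{i\in J,\ j\notin J}k_jT_{ij}.$$
The chain rule, Eq. (16), and the definition of $\bar\rho$ give
$$\mathcal Df(r)=f'(r)\,\mathcal Dr+f''(r)\left(\rho_x\bar\rho-e^{-r}-Er/s^2\right).\tag{17}$$

Apply $\mathcal D$ to $\Omega^2r=\sin^2X\,e^r$. Each $T_{ij}$ preserves $X$. It changes $\Omega$ by $\epsilon(\cos x_j-\cos x)+O(\epsilon^2)$ if $j\notin J$, and by $-s\epsilon^2+O(\epsilon^4)$ if $j\in J$. We obtain
$$\Omega^2\mathcal Dr-\sin^2X\,\big[e^r(\mathcal Dr+\rho_x\bar\rho)\big]=-\Omega E(E+1)r/2s.$$
The $z$ derivative of (14) is the same equation for $\partial_z\bar\rho$. So, through degree two, $\partial_z\bar\rho-\mathcal Dr$ is a combination of the $E_jr$, which contributes nothing to (15). Equations (15) and (17) now give the lemma, with the extra term $[\mathcal Dw]_{R_0}$.

*Step 4: the extra term vanishes.* For arbitrary angles, the coefficient of $z_1\cdots z_6$ in $w(r)$ is $w_5(7+P)$. On $\langle a_1,a_2,a_3\rangle$, Eq. (7) gives
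$$7+P=2\sin(a_1+a_2+a_3)\big/\textstyle\prod_i\sin a_i.$$
By this and time reversal, $7+P$ vanishes at $R_0$ and its six partial derivatives there are equal. This removes the first and third sums in $\mathcal D$.

For the second sum, move the two waves $a$ to $a\pm\epsilon$, and put $t=\cot a$. Since $\sum\cot x_i=3t+1/t$, the second and third terms of (7) change by $\pm(1+3t^2)(1+t^2)\epsilon^2$. These cancel, so $7+P=O(\epsilon^4)$. ∎

In the Toda coordinates, second-order perturbation theory gives the degree-eight conditions $[w]_R+w_5^2Q(R)=0$. The function $f=w''e^{-r}-w'$ has $f_4=2f_3$. By (12), $C=[f]_{R_0}$ is therefore independent of $a$. With $D=[w']_{R_0}$, the resonances $R_{\rm I}$ and $R_{\rm II}$ give
$$C+(1+2\csc^2a)D+w_5^2Q_{\rm I}=0,\qquad C+(1+\csc^22a)D+w_5^2Q_{\rm II}=0.$$
Eliminating $D$ and writing $h=\sin^2a$, we find
$$C=w_5^2\,q(h),\qquad q=-Q_{\rm II}+\frac{1+4h-4h^2}{7-8h}\,(Q_{\rm I}-Q_{\rm II}).$$

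Put $Y=\sin^24a/\sin^2a$ and $U=\sin^25a/\sin^2a$. The 35 splittings sum to
$$Q_{\rm I}=-13-\frac1{3+h}+\frac{2Y}{4-Y}=-16-\frac{13}3h+O(h^2),$$
$$Q_{\rm II}=-11+\frac1{3(9h-8)}+\sum_\pm\frac{2U}{(2\cos a\pm1)^2-U}=-\frac{65}4-\frac{323}{24}h+O(h^2).$$
These are rational functions of $h$ over $\mathbb Q$, and their Taylor coefficients have only the primes $2$ and $3$ in their denominators. Also,
$$q=\frac{114}7+\frac{13^3}{147}\,h+O(h^2).$$

If $w_5\ne0$, then $q$ takes one value at all the conjugates $h=\sin^2(\pi k/N)$, so that value is rational. At the prime of $\mathbb Q(h)$ above $N$, the number $h$ has valuation $1$, while nonzero rationals have valuations divisible by $(N-1)/2$. Every case is contradictory:

- For $N=7$, $q$ has valuation $-1$.
- For $N\ge11$ with $N\ne13$, $q-114/7$ has valuation $1$.
- For $N=5$, substitution gives $q\approx10.4$ and $31.2$ at $k=1$ and $2$.
- For $N=13$, it gives $q\approx18.1$ and $11.5$ at $k=1$ and $6$.

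Hence $w_5=w_6=0$.

## V. Higher Coefficients

Let $v_3=1$, and suppose that $w=v-(e^r-1-r)$ has a first nonzero coefficient $w_m$. We know that $m\ge5$ for even $N$ and $m\ge7$ for odd $N$.

For the Toda lattice, Eq. (5) holds for every $k$, and $\nu\cdot\nabla Z_0$ starts with a nonzero multiple of $\nu\cdot I$ by (2). Its lowest nontrivial term is therefore $\nu\cdot I$ times a resonant polynomial of degree at least four. The flow of a multiple of that polynomial removes the term. Iterating gives shift-equivariant formal coordinates in which the Toda Hamiltonian depends only on actions, and $r$ is unchanged through degree two.

In these coordinates, the nontrivial amplitudes of our chain are $w_m$ in degree $m$ and $w_{m+1}+w_mP$ in degree $m+1$. By (5), $Z_\nu$ is divisible by $\nu\cdot I$ in both degrees.

Take $R_0=\langle\frac\pi N,\frac\pi2-\frac\pi N\rangle$ for even $N$, and $R_0=\langle a,a,-2a\rangle$ for odd $N$. Write $Z_\nu$ as $z^{R_0}$ times a series in the actions. Evaluate that series at $I_x=I_{x'}>0$, with all other actions zero. At this point $\nu\cdot I=0$.

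If $m$ is even, we get $w_m=0$, a contradiction. If $m$ is odd, let $j=(m+1-|R_0|)/2\ge1$. We average over adding $j_1$ pairs $\{x,-x\}$ and $j_2=j-j_1$ pairs $\{x',-x'\}$. By (7),
$$w_{m+1}+w_m\Big[c_j+\big(\overline{j_1^2+j_2^2}+(\mu-1)j\big)\csc^2x\Big]=0.$$
Here $\mu$ is the multiplicity of $x$ in $R_0$, and $c_j$ is independent of $a$ and $x$. The average has positive weights that depend only on $j$ and $\mu$.

For $N\neq4$ there are two choices with $\mu=1$ and different $\csc^2x$. For $N=6,8$, take the two angles defining $R_0$. For odd $N$, take $x=-2a$ with $a=\pi/N$ and $2\pi/N$. For $N=4$, the choice $x=\pi/4$ makes the bracket at least $c_j+j^2+2j$, whereas adding $j$ pairs $\{\pi/2,-\pi/2\}$ gives $c_j+j^2-j$.

In every case $w_m=0$, a contradiction. So $v$ has the Toda series.

## VI. Potentials without a Cubic Term

Let $v_3=0$, so that $v_4=0$. Suppose $v_m$ is the first nonzero anharmonic coefficient.

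Below degree $2m-2$, every amplitude of degree $n$ equals $v_n$. The first nonzero term of $Z-H_2$ commutes with the $I_k$ of Lemma 1. For $N=9$, nontrivial resonances exist in every degree $n\ge5$, so we have a contradiction.

For $N=6,8$ and primes, they exist in every even degree $n\geq 6$. None has odd degree: this follows from rational independence of the frequencies, together with momentum parity for $N=6$. Hence $m$ is odd, and inductively $Z-H_2$ vanishes below degree $2M$, where $M=m-1\ge4$ is even. In degree $2M$ the amplitude is $v_{2M}+v_m^2Q$.

Thus $Q$ must take the same value on all the resonances below. We show that it does not. Put
$$d=M-1,\qquad u_h=\frac{\sin^2ha}{\sin^2a},\qquad \phi_n(u)=\frac u{n^2-u}.$$
For $n\ne0$, $\phi_n$ increases on each side of its pole.

*First family.* Take $\langle a,\dots,a,-da\rangle$ with $d$ copies of $a$. Splittings that separate the last two waves have $G=0$, so
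$$Q=g_1(u_M),\qquad g_1=\sum_ec_e\,\phi_{2e-M},\qquad c_e=\binom de\binom d{e-1}.$$
By our convention for $G$, $g_1(0)=0$. The function $g_1$ is strictly increasing on $(0,4)$.

*Second family.* Take $d-1$ copies of $a$, one of $\pi-a$, $d$ of $a'$, and the waves $b,b'$ with $b=-(M-2)a$. The splittings that keep $b$ and $b'$ together give
$$\frac{d-1}{2d}\,g_1(u_M)+\frac M{2d}\,g_1(u_{M-2}).$$
The others give
$$\sum_e\binom de^2\Big[(2e-d+\sqrt{u_{M-2}})^2-1\Big]^{-1}.$$
By partial fractions,
$$Q=\text{const}+\frac{d-1}{2d}\,g_1(u_M)+g_2(u_{M-2}),\qquad g_2=\sum_{e>M/2}\binom Me^2\frac{e(M-e)-d}{Md}\,\phi_{2e-M}.$$
For $M=4$, $g_2=-\phi_4/4$. For $M\ge6$, the only negative coefficient is $-1/M$, that of $\phi_M$. The coefficient of $\phi_2$ exceeds $1/M$, and $\phi_2'>\phi_M'$ on $(0,4)$. So $g_2$ is always strictly monotone on $(0,4)$.

*The ring $N=8$.* Compare $a=\pi/8$ with $a=3\pi/8$. If $M\equiv2\pmod4$, then $u_M=2\pm\sqrt2$, and the first family gives different values of $Q$. If $4\mid M$, then $u_{M-2}=2\pm\sqrt2$, and the two families cannot both give equal values.

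*The ring $N=6$.* Take three copies of $a$, $M-3$ of $\pi-a$, and $M$ of $a'$. Each splitting with $\sin X\ne0$ contributes $\phi_n(3)$ for $a=\pi/6$ and $\phi_n(1)$ for $a=\pi/3$, with the same even $n$. Some of these have $|n|=M-2\neq0$, so the two sums differ.

*Prime $N$ with $M\not\equiv1\pmod N$.* Take the two angles $a\in(0,\pi/2)$ with the largest sines. Both sines exceed $1/2$, so all $u_h<4$. For $h\not\equiv0,\pm1$, the two values of $u_h$ differ. This is because the cyclotomic units $\sin(\pi k/N)/\sin(\pi/N)$, $2\le k\le(N-1)/2$, are multiplicatively independent [11].

If $M\not\equiv0,-1$, use the first family. If $M\equiv0$ or $-1$, then $u_M$ is the same for both angles, and we use the second.

*Prime $N$ with $M\equiv1\pmod N$.* Take $\langle2b,\dots,2b,b,b\rangle$ with $M-2$ copies of $2b$. Only splittings that separate one of the last four waves from the other three depend on $b$. They give
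$$Q=\text{const}+\sum_{n\text{ odd}}W_n\,\phi_n(\sec^2b),\qquad W_{2e-d}=\binom{M-2}e\binom{M-2}{e-1}.$$
For $N\ge7$, the angles $b=\pi/N$ and $2\pi/N$ give distinct values of $\sec^2b$ in $(1,9)$, where this sum is strictly increasing.

For $N=5$, $\sec^2b=6\pm2\sqrt5$, and the difference of the two values of $Q$ is proportional to
$$\frac{W_1}5-\frac{9W_3}{11}+\sum_{n\ge5,\ \rm odd}\frac{n^2W_n}{n^4-12n^2+16}.$$
For $M=6$ this is $24/5-36/11\ne0$. For $M\ge16$ we have $W_3/W_1\ge7/12$, and the last sum is less than $W_3\sum_{n\geq5,\ \rm odd}2/n^2<W_3/4$. The expression is then negative.

Thus no first anharmonic coefficient exists, and $v$ has the harmonic series.

## VII. Four Particles

Write
$$(r_0,r_1,r_2,r_3)=(\zeta+\xi,\ -\zeta+\eta,\ \zeta-\xi,\ -\zeta-\eta).$$
Rescale time so that $\xi,\eta,\zeta$ have frequencies $1,1,\sqrt2$. An edge carrying $\zeta$ has weight $G_\zeta(\Omega)=2/(\Omega^2-2)$. An edge of either other mode has weight $1/(\Omega^2-1)$.

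By the proof of Lemma 1, the axis may be taken invariant under both the shift and the reflection $\eta\to-\eta$. This leaves three bases: the traveling waves, $(\xi,\eta)$, and $u_\pm=(\xi\pm\eta)/2$. No three frequencies sum to zero, so Lemma 2 holds for the actions of each basis.

*The basis $(\xi,\eta)$.* Let $v_m$, $m\ge3$, be the first nonzero anharmonic coefficient. No monomial of $H$ contains both $\xi$ and $\eta$. Hence $Z$ depends only on actions below degree $2m-2$. In that degree:

- for odd $m$, the coefficient of $(z_\xi\bar z_\eta)^{m-1}$ is a nonzero multiple of $G_\zeta(m-1)$;
- for even $m=n+2$, the coefficient of $(z_\xi\bar z_\eta)^nI_\zeta$ is a nonzero multiple of $G_\zeta(n+\sqrt2)+G_\zeta(n-\sqrt2)=4/(n^2-8)$.

Both contradict (5), since $\nu\cdot\nabla Z_0$ vanishes at $I_\xi=I_\eta=0$ by symmetry.

*The other two bases, with $v_3=0$.* The first nonzero term of $Z-H_2$ must be constant along the orbit $z_\zeta=0$, $z_\xi=\cos\theta$, $z_\eta=\sin\theta$ or $i\sin\theta$, according to the basis. An even coefficient $v_n$ contributes a multiple of $\cos^n\theta+\sin^n\theta$, which is not constant for $n\geq4$. As in Sec. VI, $m=M+1$ must then be odd, and the term of degree $2M$ is
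$$c_1(\cos^{2M}\theta+\sin^{2M}\theta)+c_2\cos^M\theta\sin^M\theta,\qquad c_2\propto v_m^2\sum_e(\pm1)^e\binom Me^2G_\zeta(2e-M).$$
Since $M\ge4$, constancy forces $c_1=c_2=0$.

Now $G_\zeta(0)=-1$, $G_\zeta(2)=1$, and the later values are positive and decreasing. In the alternating sum, the three central terms have one sign and dominate the rest. The plain sum equals $-36+32+2/7$ for $M=4$. It is positive for $M\ge6$, because $2M^2>(M+2)^2$. So $c_2\ne0$, a contradiction.

*The basis $u_\pm$, with $v_3=1$.* Section V covers the traveling waves, so this is the last case. The modes $u_+,u_-,\zeta$ carry the three nontrivial characters of $\mathbb Z_2^2$. An edge carries the product of the characters on one side, and has weight zero if that product is trivial.

Let $A$ be the $u_+$ wave of frequency $1$, and $B$ the $u_-$ wave of frequency $-1$. The amplitude of $A^2B^2$ is $v_4-2$, so $v_4=2$.

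Reflection combined with time reversal fixes $A^2B^2$ and exchanges $I_+$ with $I_-$. As in Sec. I, the nontrivial terms of degree six therefore vanish, and so do the coefficients of $A^4B^4$, $A^2B^2I_\zeta^2$, and $A^2B^2I_+I_\zeta$.

The proof of Lemma 3 applies in degree six, with $r$ truncated at degree three. Cubic terms with zero denominator drop out, because they multiply the third-order solvability condition. The shift terms vanish, because $r_{AA}=r_{BB}=0$ and $\Omega_{AB}=0$.

The pairs $AB$ and $\bar AB$ have weights $-1$ and $1$. A $\zeta$ wave joined to $A$, $B$, $AA$, or $BB$ has weight $(-1\pm\sqrt2)/2$, with the upper sign when the frequencies have equal signs. The tree sums for $A^2B^2I_+$ and $A^2B^2I_\zeta$ give
$$v_6-4v_5+1=0,\qquad v_6-8v_5+15v_4-6+1=0.$$
In each, the final $1$ comes from the splittings into two triples. Hence $v_5=6$ and $v_6=23$.

Now work at the prime above $7$ where $\sqrt2\equiv3$. The denominators used to normalize degrees three and four have norms that are powers of $2$, up to sign. Each amplitude of degree eight is thus $v_8+Pv_7$, plus an integral number, plus products of two quintic coefficients divided by a five-wave frequency sum.

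For $A^4B^4$ and $A^2B^2I_\zeta^2$, these sums are among $\sqrt2$, $3\sqrt2$, and $2\pm\sqrt2$, up to sign. All are units. The values of $P$ are $-16$ and $-12$, so $v_7$ and $v_8$ are integral.

For $A^2B^2I_+I_\zeta$, exactly one splitting has a nonunit denominator, namely $4+\sqrt2$. By symmetry, both of its quintic coefficients reduce to the tree sum on $\{A,A,A,\bar B,z_\zeta\}$, which is a resonance in the residue field. Seven pairs there have weight $\equiv1$ and the other three have weight zero. The sum is
$$v_5+7v_4+6=26\not\equiv0.$$
So this amplitude is not integral, and it cannot vanish. This contradiction completes the proof of the theorem. ∎
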